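\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\proofstart}{\noindent\emph{Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Absence of rotating three-dimensional solitons in Bose-Einstein condensates with generic gravity-like attractive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating three-dimensional solitons (azimuthons) in untrapped Bose-Einstein condensates with attractive nonlocal interaction. Such states have been conjectured to be generic. We prove that, as exact solutions, they are generically absent. For a generic attractive response which differs from the gravitational law $1/r$ by a Schwartz function, every bounded finite-energy solution that is periodic up to a phase is a standing wave. This holds simultaneously for all masses, frequencies and strengths of the contact interaction, and it excludes breathers as well as rotating azimuthons. No smallness, symmetry or Fermi golden rule hypothesis is made. The same is true for rapidly decaying solutions and short-range responses. For such responses we also show that exact non-rotating azimuthons of every modulation depth do exist at a suitable contact interaction.
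\end{abstract}
\maketitle

\section{Introduction}

Attractive interatomic forces can hold a Bose-Einstein condensate (BEC) together without a trap, and nonlocal attraction can do so without causing collapse~\cite{Turitsyn,Bang}. A prominent example is the laser-induced $1/r$ interaction proposed by O'Dell {\em et al.}~\cite{Odell}. Nonlocal media also support long-lived azimuthons, i.e., azimuthally modulated vortices which rotate rigidly~\cite{Desyatnikov,Lopez,Skupin,Tracking}. Maucher {\em et al.}~\cite{MSSK} found three-dimensional azimuthons for the $1/r$ and the Gaussian response, using a variational ansatz and simulations. They observed that contact repulsion can stop and reverse the rotation, and they conjectured that self-trapped azimuthons are generic for attractive nonlocal interaction. Stationary non-axisymmetric boson stars with angular momentum have recently been computed in~\cite{YangCai}.

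There is a well-known reason to doubt that the rotating states are exact. Their high harmonics lie in the continuous spectrum and should radiate; see Radu and Volkov~\cite{Radu} for a heuristic discussion. The rigorous results known to us are restricted to particular regimes. Sigal~\cite{Sigal} and Soffer and Weinstein~\cite{SW} showed that periodic or quasiperiodic solutions are destroyed by small perturbations if a Fermi golden rule coefficient does not vanish. Gomide {\em et al.}~\cite{GGSZ} excluded small single-bump breathers for generic one-dimensional Klein-Gordon equations. Alejo and Corcho~\cite{AC} used virial identities to exclude breathers of local Schr\"odinger equations in certain ranges of energy and exponent. None of these arguments applies to a strongly nonlinear self-gravitating state whose profile is unknown.

In this paper we disprove the conjecture for exact rotating solutions, and we exclude all other periodic motions at the same time. The main step is to prove the golden rule at an arbitrary periodic solution: we construct infinitely many independent changes of the response, supported at large distances, which force it to radiate. The Newtonian field complicates this, because its oscillating multipoles couple all harmonics and might cancel the emission. We rule out such cancellations by adding a weak auxiliary tail $r^{-\gamma}$ with irrational $\gamma$, which is removed at the end.

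The paper is organized as follows. Section~\ref{model} introduces the model and Sec.~\ref{rotating} states the results. In Sec.~\ref{far} we determine the far field of a periodic solution, and in Sec.~\ref{radiation} we prove the golden rule. The main theorem follows in Sec.~\ref{generic}. Non-rotating azimuthons are constructed in Sec.~\ref{standing}. The appendices contain the a priori estimates.

\section{Model}\label{model}

We consider the Gross-Pitaevskii equation on $\RR^3$,
\begin{equation}\label{gpe}
\partial_t\psi=i\Delta\psi+i\Theta\psi,\qquad \Theta=K*|\psi|^2-\delta|\psi|^2,\qquad \delta\in\RR .
\end{equation}
We write $r=|x|$, $\theta=x/r$ and $\jx=(1+r^2)^{1/2}$. Let $\mathcal S_{\rm rad}$ be the Fr\'echet space of real radial Schwartz functions. For $c\ge0$ the attractive responses form the complete metric space
\begin{equation}
\mathcal K_c=\{K=c/r+G:\ G\in\mathcal S_{\rm rad},\ K\text{ is nonincreasing in }r\},
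\end{equation}
with the topology of $G$. The gravitational model of~\cite{MSSK} lies in $\mathcal K_1$ and the Gaussian model in $\mathcal K_0$. A property is \emph{generic} if it holds on a countable intersection of open dense sets. By Baire's theorem such a set is dense.

In the proof we use the more general responses
\begin{equation}\label{aux}
K=c/r+\varepsilon\jx^{-\gamma}+G,\qquad \varepsilon\ge0,\quad \gamma>3\text{ irrational},\quad G\in\mathcal S_{\rm rad}.
\end{equation}
All of them belong to $L^2+L^\infty$.

\section{Rotating solitons}\label{rotating}

A \emph{periodic state} is a nonzero solution of Eq.~(\ref{gpe}) of the form
\begin{equation}
\psi=e^{iEt}u(\omega t,x),\qquad E\in\RR,\quad\omega>0,
\end{equation}
where $u$ is bounded and continuous from $\TT=\RR/2\pi\mathbb Z$ into $H^1(\RR^3)$. It is \emph{localized} if $\jx^bu\in L^\infty(\TT;L^2)$ for all $b$. It is a \emph{breather} if the density $\rho=|u|^2$ depends on time, and a \emph{standing wave} if $\psi=e^{iE't}U(x)$. An azimuthon
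\begin{equation}\label{azi}
\psi=U\bigl((x_1^2+x_2^2)^{1/2},x_3,\varphi-\Omega t\bigr)e^{iEt},\qquad U\in H^1\cap L^\infty,
\end{equation}
with azimuthal angle $\varphi$ and $\Omega\ne0$, is a periodic state with $\omega=|\Omega|$.

\begin{theorem}\label{main}
Let $c>0$. For generic $K\in\mathcal K_c$ the following holds for every $\delta\in\RR$: each periodic state is a standing wave. In particular, each solution (\ref{azi}) with $\Omega\neq0$ is an unmodulated vortex, $\partial_\varphi U=i\ell U$ with $\ell\in\mathbb Z$. For $c=0$ the same statements hold for localized states.
\end{theorem}

The proof also works if the monotonicity of $K$ is dropped from the definition of $\mathcal K_c$. The next result shows that the condition $\Omega\ne0$ is needed.

\begin{theorem}\label{second}
Let $K\in\mathcal K_0$ satisfy $K=K(0)-K_2r^2+K_4r^4+O(r^6)$ with $K_2>0$, and let $0<p<1$. For every small $\sigma>0$ there is a coupling
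\begin{equation}\label{stop}
\delta=\bigl(8(2\pi)^{3/2}K_4+o(1)\bigr)\sigma^7
\end{equation}
for which Eq.~(\ref{gpe}) has a localized standing wave of mass $1/(K_2\sigma^4)$. As $\sigma\to0$ its normalized profile, in the variable $x/\sigma$, tends to a multiple of $(x_1+ipx_2)e^{-r^2/2}$. Its angular momentum per particle tends to $2p/(1+p^2)$.
\end{theorem}

The condition $K_2>0$ is open and dense in $\mathcal K_0$. For $K=(2\pi)^{-3/2}e^{-r^2/2}$, Eq.~(\ref{stop}) gives $\delta\sim\sigma^7$. This confirms, to leading order, the variational prediction $\delta=\sigma^7(1+\sigma^2)^{-7/2}$ of~\cite{MSSK}.

We now fix the notation for the proof of Theorem~\ref{main}. Put $\tau=\omega t$ and expand functions as $f=\sum_nf_n(x)e^{-in\tau}$. Let $\mathcal S$ be the Schwartz space on $\TT\times\RR^3$, let $\|w\|_b=\|\jx^bw\|_{L^2}$, and let $\langle f,g\rangle=\int f\bar g$. A periodic state satisfies
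\begin{equation}
Pu=0,\qquad P=A-\Delta-\Theta,\qquad A=E-i\omega\partial_\tau .
\end{equation}
On the $n$th harmonic, $A$ is multiplication by $\lambda_n=E-n\omega$. Harmonics with $\lambda_n<0$ can propagate to infinity.

\begin{lemma}\label{loc}
(i) If $c>0$ and $\varepsilon=0$, every periodic state is localized.

(ii) Every localized periodic state belongs to $\mathcal S$. Its seminorms are bounded in terms of $|E|$, $|\delta|$, $\omega^{\pm1}$, $\|K\|_{L^2+L^\infty}$, $\|u\|_\infty$ and the norms of $\jx^bu$ in $L^\infty(\TT;L^2)$.
\end{lemma}

This is proved in Appendix~\ref{appB}. For a localized state the mass $M=\int\rho\,dx$ is constant. The center of mass moves uniformly and periodically, so it is at rest, and we place it at the origin. With $Z=cM$, the multipole expansion then gives
\begin{equation}\label{quad}
\Theta-Z/r=O(r^{-3}).
\end{equation}

The linearization of the equation at $u$ is the real-linear symmetric operator
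\begin{equation}
\mathcal L=P-\mathcal B,\qquad \mathcal Bw=2u\bigl[K*\re(\bar uw)-\delta\re(\bar uw)\bigr].
\end{equation}
Note that $\|\mathcal Bw\|_b\le C_b\|w\|_0$ for every $b$. Fix an orthonormal basis of $L^2(\TT\times\RR^3)$, regarded as a real space, and let $\Pi_dw\in\RR^d$ consist of the first $d$ coordinates of $w$.

\begin{lemma}\label{lin}
For every centered localized periodic state there is a $d$ such that
\begin{equation}\label{apriori}
\|w\|_b\le C_b\bigl(\|\mathcal Lw\|_{b+3}+|\Pi_dw|\bigr)\qquad(w\in\mathcal S,\ b\ge1).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{appA}. There we also derive the following exterior estimate. Let $R\ge1$, and let $\phi(r)$ be smooth and nondecreasing for $r\ge R$. Suppose that one of the two conditions
\begin{equation}\label{cond}
\text{(a)}\quad\lambda-\phi'^2\ge(Z+1)/r,\qquad\qquad\text{(b)}\quad(r^2\phi'^2-r^2\phi'')'\ge2\lambda r
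\end{equation}
holds for all $r\ge R$. Then functions $w(x)$ supported in $r\ge R$, with $e^\phi w$ Schwartz, satisfy
\begin{equation}\label{ext}
\|r^{-1}e^\phi w\|_0\le\|r^{3/2}e^\phi(\lambda-\Delta-Z/r)w\|_0 .
\end{equation}

\section{Far field}\label{far}

In Secs.~\ref{far} and~\ref{radiation}, $K$ has the form (\ref{aux}), and $\Theta$ is the potential of a centered localized periodic state.

\subsection{Asymptotic solutions}

Let $S^m$ denote the smooth functions, defined for large $r$, with $\partial_\tau^j\partial_x^\alpha f=O(r^{m-|\alpha|})$ for all $j,\alpha$. Let $\mathcal P\subset S^0$ be the algebra of functions with an asymptotic expansion, in the sense of these classes,
\begin{equation}
f\sim\sum_{j,l\ge0}f_{jl}(\tau,\theta)\,r^{-j\gamma-l}.
\end{equation}
Since $\gamma$ is irrational, the coefficients are unique. We associate with $f$ the formal series $[f](s)=\sum_jf_{j0}s^j$. The map $f\mapsto[f]$ is multiplicative and vanishes on $r^{-1}\mathcal P$. With $\mu=\varepsilon M$, the multipole expansion gives
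\begin{equation}
\Theta-Z/r-\mu r^{-\gamma}\in r^{-3}\mathcal P .
\end{equation}

Suppose that $\zeta^2=\lambda_n\neq0$, and define a phase by
\begin{equation}
\Phi'=\zeta\Bigl(1-\frac{Z/r+\mu r^{-\gamma}}{\lambda_n}\Bigr)^{1/2},\qquad\Phi=\zeta r-\frac Z{2\zeta}\log r+o(1).
\end{equation}
We claim that for each $Y\in C^\infty(S^2)$ there is a function $W=W[n,\zeta,Y]$ with
\begin{equation}\label{W}
W=r^{-1}e^\Phi(\Phi'/\zeta)^{-1/2}h,\qquad h\in Ye^{-in\tau}+r^{-1}\mathcal P,\qquad PW\in e^{\zeta r}S^{-\infty}.
\end{equation}
Indeed, on the amplitude $h$ the operator $P$ acts as
\[
(A-\lambda_n)-2\Phi'\partial_r+r^{-2}B,
\]
where $B$ is a differential operator in $r\partial_r$ and $\theta$ with coefficients in $\mathcal P$. The choice $h=Ye^{-in\tau}$ leaves an error in $r^{-2}\mathcal P$. Let $g\,r^{-\nu-1}$, $\nu\ge1$, be the leading error, and let $g^\parallel$ be the part of $g$ in $\ker(A-\lambda_n)$. It is removed by adding to $h$ the term
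\[
-(2\zeta\nu)^{-1}g^\parallel r^{-\nu}-(A-\lambda_n)^{-1}(g-g^\parallel)r^{-\nu-1}.
\]
The new errors lie in $r^{-2}\mathcal P$ and are of higher order. Iteration and asymptotic summation prove (\ref{W}).

\subsection{The decay rate}

The use of weights in the next proof follows Froese and Herbst~\cite{FH}; for time-periodic potentials see also~\cite{MS}.

\begin{proposition}\label{decay}
Let $u\in\mathcal S$ be any nonzero solution of the linear equation $Pu=0$. There are an index $n$ with $\lambda_n=\kappa^2$, $\kappa>0$, and a smooth function $a\not\equiv0$ on $S^2$ such that
\[
u-W[n,-\kappa,a]\in e^{-\kappa r}S^{-\infty}.
\]
\end{proposition}

\proofstart Call $\phi$ admissible if each $\lambda_n$ satisfies one of the conditions (\ref{cond}). Sum the squares of (\ref{ext}) over $n$ and absorb $\Theta-Z/r$ by (\ref{quad}). For all large $R$ and all admissible $\phi$ we obtain
\begin{equation}\label{ext2}
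\|r^{-1}e^\phi w\|_0\le2\|r^{3/2}e^\phi Pw\|_0
\end{equation}
if $w$ is supported in $r\ge R$ and $e^\phi w$ is Schwartz. Applied to $u$, cut off between $R$ and $R+1$, this yields
\begin{equation}\label{ext3}
\|r^{-1}e^\phi u\|_{L^2(r>R+1)}\le C_R\,e^{\phi(R+1)} .
\end{equation}
Let $\kappa=\sup\{\alpha\ge0:e^{\alpha r}u\in L^2\}$. By interpolation, all derivatives of $u$ are $O(e^{-\alpha r})$ for $\alpha<\kappa$.

\emph{Step 1: $\kappa$ is finite.} Otherwise take $\phi=\alpha r$, with $\alpha^2$ midway between consecutive $\lambda_n$. This is admissible if $R\ge2(Z+1)/\omega$. Letting $\alpha\to\infty$ in (\ref{ext3}) shows that $u$ has compact support. Now conjugate $A-\Delta$ by $e^{\alpha r^2/2}$. The symmetric part $A-\Delta-\alpha^2r^2$ and the antisymmetric part $2\alpha x\cdot\nabla+3\alpha$ have the commutator $4\alpha(-\Delta+\alpha^2r^2)\ge12\alpha^2$. Hence
\[
12\alpha^2\|e^{\alpha r^2/2}u\|_0^2\le\|e^{\alpha r^2/2}\Theta u\|_0^2,
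\]
which is impossible for large $\alpha$.

\emph{Step 2: $e^{\kappa r}u\notin S^{-\infty}$.} Otherwise take $\phi=\kappa r+b\log(1+\eta r/b)$. We have $r\phi'\ge\kappa r$ and $(r\phi')'\ge\kappa$, and $-r^2\phi''$ is increasing. Thus (b) holds for $\lambda_n\le\kappa^2$. Since $\phi'\le\kappa+\eta$, (a) holds for the other $n$ if $\eta>0$ is small and $R$ is large, independently of $b$. Letting $b\to\infty$ in (\ref{ext3}) contradicts the definition of $\kappa$. In particular $\kappa>0$.

\emph{Step 3: a polynomial bound.} Take $\phi=\alpha r-b\log r$ with $b=(Z+1)/\kappa$ and $\alpha\uparrow\kappa$. For a fixed large $R$, (a) holds for $\lambda_n\ge\kappa^2$, because $\kappa^2-\phi'^2\ge\kappa b/r$. For the other $n$, (b) reads $\alpha(\alpha r-b)\ge\lambda_nr$ and also holds. Therefore $r^{-b-1}e^{\kappa r}u$ is square integrable at infinity.

Let $D$ be a product of $\partial_\tau$ and rotation fields. Then $P(Du)$ is a sum of lower-order terms $D'u$ with coefficients $O(r^{-3})$. By (\ref{ext2}) and induction, $Du$ obeys the same bound as $u$. The equation then controls the radial derivatives. Write $y=\mathcal O(r^m)$ if $\partial_r^iDy=O(r^m)$ for all $i$ and $D$. We have shown that $y=re^{\kappa r}u=\mathcal O(r^m)$ for some $m$.

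\emph{Step 4: the expansion.} Put $\beta=Z/2\kappa$ and take $m-\beta\in\frac12+\mathbb Z$. The equation for $y$ is
\[
-y''+2\kappa y'+(A-\kappa^2)y=(Z/r)y+\mathcal O(r^{m-2}).
\]
On the $n$th harmonic the left side has the characteristic roots $\kappa\pm\sqrt{\lambda_n}$. For $\lambda_n\ne\kappa^2$ their real parts are uniformly separated from zero. As $y$ grows at most polynomially, variation of constants shows that these harmonics sum to $\mathcal O(r^{m-1})$. If no $\lambda_n$ equals $\kappa^2$, iteration contradicts Step 2.

So $\lambda_n=\kappa^2$ for one $n$, and $(2\kappa-\partial_r)y_n'=(Z/r)y_n+\mathcal O(r^{m-2})$. This gives $y_n'=\mathcal O(r^{m-1})$ and, after one differentiation, $y_n''=\mathcal O(r^{m-2})$. Consequently
\[
(r^{-\beta}y_n)'=\mathcal O(r^{m-\beta-2}).
\]
If $m-\beta\ge3/2$, we can lower $m$ by one. If $m-\beta\le1/2$, we get $y=r^\beta a(\theta)e^{-in\tau}+\mathcal O(r^{m-1})$ with smooth $a$. For $a\equiv0$ the descent would continue indefinitely, so $a\not\equiv0$ by Step 2. Finally, Step 4 applies also to $u-W[n,-\kappa,a]$, whose leading coefficient vanishes. This proves the claim.\proofend

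We multiply $u$ by $e^{in\tau}$ and shift $E$ accordingly, which does not change $\psi$. From now on, therefore, $n=0$ and $E=\kappa^2$. The density decays exponentially at every rate below $2\kappa$. A \emph{far cone} is the part, at large $r$, of a small cone on whose closure $a\neq0$.

\begin{lemma}\label{static}
A localized periodic state with time-independent density is a standing wave.
\end{lemma}

\proofstart Now $\Theta$ is static, so each $u_ne^{-in\tau}$ solves the linear equation. By Proposition~\ref{decay}, a nonzero $u_n$ has $\lambda_n>0$ and decays at the exact rate $\sqrt{\lambda_n}$. Hence $u_n=0$ for $n>0$. In a far cone $u=u_0(1+w)$, where $|w|<1$ and $w$ contains only harmonics $n<0$. So does $\log(1+w)$. Its real part is independent of $\tau$, so it vanishes. Thus for $n\ne0$ the function $u_n$ vanishes on an open set, and $u_n\equiv0$ by elliptic unique continuation.\proofend

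\subsection{Harmonics of the density}

\begin{proposition}\label{harm}
If $\varepsilon>0$, a localized breather has $\rho_n\not\equiv0$ for infinitely many $n>0$.
\end{proposition}

\proofstart Suppose that $N\ge1$ is the highest harmonic of $\rho$. Then $\Theta_n=0$ for $|n|>N$.

We first show that $\Theta_N\notin S^{-\infty}$. Since $\rho_N$ decays exponentially, not all its moments vanish. The lowest nonzero ones contribute a term $\varepsilon q(\partial)r^{-\gamma}$ to $\Theta_N$, where $q\ne0$ is a homogeneous polynomial. As a homogeneous distribution, $q(\partial)r^{-\gamma}$ has the Fourier transform ${\rm const}\cdot q(i\xi)|\xi|^{\gamma-3}\neq0$. Its degree is not an integer, so it is not supported at the origin, and it cannot be cancelled by Newtonian multipoles.

For each $n\geq1$ with $\Theta_n\notin S^{-\infty}$, let $\beta_n(\theta)r^{-q_n}$ be the leading term of $\Theta_n$. Here $\beta_n\not\equiv0$ is a polynomial in $\theta$ and $q_n\ge3$. Put $\nu=\min_n(q_n+1)/n$.

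We work in a far cone. Let $\mathcal G^m$ be the set of functions that agree, modulo $S^{-L}$ for every $L$, with a trigonometric polynomial in $\tau$ whose $n$th coefficient is in $S^{m-\nu|n|}$. Then $\mathcal G^m\mathcal G^{m'}\subset\mathcal G^{m+m'}$, $\nabla\mathcal G^m\subset\mathcal G^{m-1}$, and $\Theta\in\mathcal G^1$. Write $u=e^\Lambda$ and $\Lambda=\ell/2+iS$, so that $\ell=\log\rho$. A superscript $\perp$ denotes removal of the time average. By Proposition~\ref{decay}, $\Lambda^\perp\in S^{-1}$ and $\nabla\Lambda+\kappa\theta\in S^{-1}$. The equation becomes
\begin{equation}\label{log}
-i\omega\Lambda_\tau=\Delta\Lambda+\nabla\Lambda\cdot\nabla\Lambda+\Theta-E .
\end{equation}
If $\Lambda^\perp\in\mathcal G^1+S^{-L}$, then $\nabla\Lambda\in\mathcal G^0+S^{-L-1}$, and (\ref{log}) gives $\Lambda^\perp\in\mathcal G^1+S^{-L-1}$. By induction $\Lambda^\perp\in\mathcal G^1$ and $\nabla\Lambda\in\mathcal G^0$. The real and imaginary parts of (\ref{log}) now read
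\[
\omega S_\tau\in\Theta+\mathcal G^0,\qquad\omega\ell_\tau=-2\Delta S-2\nabla\ell\cdot\nabla S .
\]
The second relation gives $\ell^\perp\in\mathcal G^0$, and hence $\nabla\ell\in-2\kappa\theta+\mathcal G^{-1}$. Combining the two relations, we find
\[
\omega^2\ell_{\tau\tau}\in4\kappa\,\partial_r\Theta+\mathcal G^{-1}.
\]
Thus $r^{\nu n}\ell_n\to C_n(\theta)$ for $n\ge1$. Here $C_n=4\kappa q_n\beta_n/(n\omega)^2$ if $n$ attains the minimum defining $\nu$, and $C_n=0$ otherwise. Choose $\theta$ in the cone such that the polynomial $Q(z)=\sum_nC_n(\theta)z^n$ is nonzero.

Expand $\rho e^{-\ell_0}=\exp\ell^\perp$ in powers of $\ell^\perp\in S^{-\nu}$. In the $n$th harmonic, products containing a negative harmonic are $o(r^{-\nu n})$. Therefore $r^{\nu n}e^{-\ell_0}\rho_n$ tends to the $n$th Taylor coefficient of $e^{Q(z)}$. Infinitely many of these coefficients are nonzero, a contradiction.\proofend

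\section{Radiation}\label{radiation}

Let $\varepsilon>0$, let $u$ be a localized breather, and take $d$ from Lemma~\ref{lin}. A change $J$ of the response produces the source $(J*\rho)u$. On real radial $J\in C_c^\infty$ define the seminorms
\begin{equation}
\mathfrak n_b(J)=\inf_{w\in\mathcal S}\Bigl(\|\mathcal Lw-(J*\rho)u\|_b+|\Pi_dw|\Bigr).
\end{equation}
The following statement is our form of the Fermi golden rule.

\begin{proposition}\label{fgr}
The space $\mathcal T=\{J:\mathfrak n_b(J)=0\text{ for all }b\}$ has infinite codimension.
\end{proposition}

\proofstart \emph{Step 1: a resonant perturbation.} Fix $n$ with $\lambda_n=-k^2$, $k>0$, and $\rho_n\not\equiv0$. Let $W=W[n,ik,Y]$, extended smoothly to small $r$. For radial $J$,
\[
\langle(J*\rho)u,W\rangle=\int_0^\infty J(r)H(r)r^2dr,\qquad
H(r)=\iiint\rho(\tau,x)\,(u\bar W)(\tau,r\theta+x)\,dx\,d\tau\,d\theta .
\]
By (\ref{W}) and Proposition~\ref{decay}, $u\bar W=r^{-2}e^{\Psi(r)}h$ with $h\in\mathcal P$. Here $\Psi$ is the sum of the phases of $u$ and $\bar W$, and
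\[
[h]=a\bar Ye^{in\tau}q(s),\qquad[\Psi']=z(s)=-\sqrt{\kappa^2-\mu s}-i\sqrt{k^2+\mu s},
\]
where $q$ is a scalar series with $q(0)=1$.

The region $|x|>r^{1/4}$ contributes $O(e^{-\kappa r}r^{-\infty})$ to $H$, because $\rho=O(e^{-3\kappa|x|/2})$. In the remaining region we use Taylor's formula in $x$. Each derivative of $h$, and each further derivative of $\nabla\Psi$, gains a factor $r^{-1}$. Thus $r^2e^{-\Psi}H$ has an expansion in the powers $r^{-j\gamma-l}$. Its terms with $l=0$ form the Taylor series, in $s=r^{-\gamma}$, of
\begin{equation}\label{series}
2\pi q(s)\int_{S^2}a(\theta)\bar Y(\theta)\int\rho_n(x)e^{z(s)\theta\cdot x}dx\,d\theta .
\end{equation}
The Newtonian multipoles enter only the terms with $l\ge1$.

Suppose that this series vanishes for all $Y$. Since $\mu>0$, we have $z'(0)\ne0$. So whenever $a(\theta)\neq0$, the function $z\mapsto\int\rho_ne^{z\theta\cdot x}dx$ vanishes to infinite order at $-\kappa-ik$. It is holomorphic for $|\re z|<2\kappa$ and hence vanishes identically. The analytic function $\hat\rho_n$ then vanishes on an open cone, which contradicts $\rho_n\not\equiv0$.

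We can therefore choose $Y$ so that $H\sim H_0e^{-(\kappa+ik)r}r^{-\nu-3}$, with $H_0\ne0$ and some $\nu\in\mathbb C$. Fix $0\le\chi\in C_c^\infty(5,6)$ with $\chi\not\equiv0$, and put
\begin{equation}\label{JR}
J_R=e^{(\kappa+ik)r}r^\nu\chi(r/R).\qquad\text{Then}\quad\lim_{R\to\infty}\langle(J_R*\rho)u,W\rangle=H_0\int\chi(t)\frac{dt}t\ne0 .
\end{equation}

\emph{Step 2: reduction.} Assume that $\mathcal T$ has codimension less than $m$. By Proposition~\ref{harm}, Step 1 applies to $m$ different harmonics. This gives distinct $k_j>0$ and functions $W_j$, $J_{j,R}$. For each large $R$ there is a unit vector $(c_j)\in\mathbb C^m$ with $J=\sum c_jJ_{j,R}\in\mathcal T+i\mathcal T$. We shall show that $c_j\to0$ for all $j$, which is absurd.

Identify $w$ with $(w,\bar w)$ and complexify. Then $\mathcal L$ becomes the Hermitian operator
\[
\mathbf L\mathbf w=\mathbf P\mathbf w-\mathbf u\,\bigl[K*(\bar uw_++uw_-)-\delta(\bar uw_++uw_-)\bigr],\qquad\mathbf P={\rm diag}(P,\bar P),\quad\mathbf u=(u,\bar u),
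\]
on pairs $\mathbf w=(w_+,w_-)$. It still satisfies (\ref{apriori}). The operator $\bar P$ is obtained from $P$ by replacing $A$ with $E+i\omega\partial_\tau$, which has the same eigenvalues. Put $\mathbf f=(J*\rho)\mathbf u$.

A quantity is \emph{negligible} if it is $O(R^{-L})$ for every $L$; for functions this refers to each norm $\|\cdot\|_b$. The exponent in $R^C$ below is independent of $b$ and of the seminorm used. By the definition of $\mathcal T$, there are Schwartz pairs $\mathbf w$ with $|\Pi_d\mathbf w|\le1$ and $\mathbf L\mathbf w-\mathbf f$ negligible.

\emph{Step 3: the solution is an outgoing wave.} We have
\[
e^{-(\kappa+ik)r}(J_R*\rho)(x)=\int\rho(y)\,e^{(\kappa+ik)(|x-y|-|x|)}|x-y|^\nu\chi(|x-y|/R)\,dy .
\]
The exponential is bounded by $e^{\kappa|y|}$, and $e^{\kappa r}u$ belongs to one of the classes $S^{m'}$. Hence, up to a negligible function, $\mathbf f=\sum e^{ik_jr}\mathbf g_j$. The amplitudes $\mathbf g_j$ are supported in $4R\le r\le7R$ and are $O(R^C)$ in $S^{-3}$.

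On functions $r^{-1+iZ/2k}e^{ikr}y$, with $k=k_j$, the operator $P$ acts as
\[
y\mapsto(A+k^2)y-2ik\,\partial_ry+B'y,
\]
where $B'$ maps $S^{l}$ to $S^{l-2}$. Given a right side $g\in S^{l}$ with $l\le-2$, let $g^\parallel$ be its part in $\ker(A+k^2)$, and set
\[
y=(A+k^2)^{-1}(g-g^\parallel)+\frac1{2ik}\int_r^\infty g^\parallel\,dr'\in S^{l+1}.
\]
The remaining error is in $S^{l-1}$, and support in $r\le7R$ is preserved. The same construction works for $\bar P$. We iterate, sum asymptotically (uniformly in $R$) and cut off near the origin. The result is
\begin{equation}\label{v}
\mathbf v=\sum_je^{ik_jr}\mathbf s_j,\qquad\|\mathbf P\mathbf v-\mathbf f\|_b\le C_bR^C\quad\text{for all }b,
\end{equation}
with $\mathbf s_j$ supported in $1\le r\le7R$ and $O(R^C)$ in $S^{-2}$.

Since $\mathcal B$ maps $L^2$ into every weighted space, $\|\mathbf L(\mathbf w-\mathbf v)\|_b\le C_bR^C$. Lemma~\ref{lin} gives $\|\mathbf w-\mathbf v\|_b\le C_bR^C$ for all $b$. Thus $\mathbf w-\mathbf v$ and $\mathbf P\mathbf v-\mathbf f$ are negligible on $r\ge R$.

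\emph{Step 4: the flux.} We conclude as in Rellich's uniqueness argument. Take a real $\chi_1\in C_c^\infty(1,4)$, positive on $[2,3]$, with $\int\chi_1^2=1$. Put $\eta(r)=\int_0^{r/R}\chi_1^2$ and $\mathbf y=r\chi_1(r/R)\mathbf v$. Writing $\approx$ for equality up to negligible terms, we have
\[
0=\im\langle\mathbf L\mathbf w,\mathbf w\rangle\approx\im\langle\eta\mathbf f,\mathbf w\rangle\approx\im\langle\eta\mathbf P\mathbf v,\mathbf v\rangle=\frac1R\im\int\partial_r\mathbf y\cdot\bar{\mathbf y}\,dr\,d\theta\,d\tau .
\]
Let $\hat{\mathbf y}(\xi)$ be the unitary Fourier transform of $\mathbf y$ in $r$. The imaginary part of the last integral is $\int\xi|\hat{\mathbf y}|^2$. By (\ref{v}) and repeated integration by parts, the region $\xi<\frac12\min k_j$ contributes negligibly to $\int(1+|\xi|)|\hat{\mathbf y}|^2$. It follows that $\mathbf y$ is negligible, and so is $\mathbf v$ on $2R\le r\le3R$.

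Let $\chi_2(r/R)$ be a cutoff equal to $0$ for $r\le2R$ and to $1$ for $r\ge3R$. As $PW_i\in e^{ik_ir}S^{-\infty}$,
\[
\langle f_+,W_i\rangle\approx\langle Pv_+,\chi_2W_i\rangle=\langle v_+,P(\chi_2W_i)\rangle\approx0 .
\]
The terms $j\ne i$ on the left contain the factor $e^{i(k_j-k_i)r}$ and are negligible. By (\ref{JR}), $c_i\to0$.\proofend

Choose a space $F$ of real radial test functions with $\dim F=d+4$ and $F\cap\mathcal T=\{0\}$. The seminorms $\mathfrak n_b$ increase with $b$, so one of them is a norm on $F$. Together with Lemma~\ref{lin} this gives integers $b$ and $C$ such that
\begin{equation}\label{key}
\|w\|_0+\|J\|_\infty\le C\bigl(\|\mathcal Lw-(J*\rho)u\|_b+|\Pi_dw|\bigr)\qquad(w\in\mathcal S,\ J\in F).
\end{equation}
This inequality survives, with a larger $C$, a small change of a basis of $F$ in the supremum norm. We may therefore take $F$ from a fixed countable family.

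\section{Generic responses}\label{generic}

We now prove Theorem~\ref{main}. The argument is a dimension count in the spirit of Henry's transversality theorem~\cite{Henry}; compare the generic absence of embedded eigenvalues in~\cite{AHS}.

Say that a breather has \emph{level} $m\in\mathbb N$ if
\[
|u|\le me^{-r/m},\qquad|E|,\,|\delta|,\,\omega,\,\omega^{-1}\le m,\qquad\|\partial_\tau\rho\|_0\ge1/m .
\]
By Lemma~\ref{loc}(ii) and Proposition~\ref{decay}, every localized breather has some level. Lemma~\ref{loc}(ii) also gives the following compactness property. Suppose that $K_j-K\to0$ uniformly and that each $K_j$ has a breather of level $m$. Then a subsequence of these breathers converges in $\mathcal S$, together with its parameters, to a breather of level $m$ for $K$.

\subsection{Responses with the auxiliary tail}

Fix $c\ge0$, $\varepsilon>0$ and $\gamma$. We show that for generic $G\in\mathcal S_{\rm rad}$ the response (\ref{aux}) has no localized breather, for any $\delta$.

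Put $\xi=(E,\omega,\delta)$. For each of the countably many choices of $(m,d,F,b,C)$ with $\dim F=d+4$, let $\Sigma$ be the set of triples $(G,\xi,u)$ for which $u$ is a breather of level $m$ satisfying (\ref{key}). By Sec.~\ref{radiation}, if $G$ admits a localized breather, it lies in the projection of some $\Sigma$. Condition (\ref{key}) is closed, so this projection is closed by compactness. It remains to show that it has empty interior.

Let $(G,\xi,u)$ and $(G',\xi',u')$ be points of $\Sigma$ with $J=G'-G\in F$, and put $w=u'-u$. Subtract the two equations, and estimate the terms which are at least quadratic in $(w,J)$. For $G$ and $G'$ in a compact set this gives
\[
\|\mathcal Lw-(J*\rho)u\|_b\le C'|\xi'-\xi|+C'\|\jx^{b+2}w\|_\infty\bigl(\|w\|_0+\|J\|_\infty\bigr).
\]
For nearby points the last term is absorbed in (\ref{key}), and we obtain
\[
\|G'-G\|_\infty\le C''\bigl(|\xi'-\xi|+|\Pi_du'-\Pi_du|\bigr).
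\]
Over any translate of $F$, therefore, $G$ is locally on $\Sigma$ a Lipschitz function of $(\xi,\Pi_du)\in\RR^{d+3}$. Since $\dim F=d+4$, the projection of $\Sigma$ meets each translate of $F$ in a set of Lebesgue measure zero. Hence it has empty interior.

\subsection{Removal of the tail}

Let $\mathcal Z_m\subset\mathcal K_c$ be the closed set of responses with a breather of level $m$. Suppose that it contains a neighborhood of some $K_0$. Such a neighborhood is specified by finitely many Schwartz seminorms, involving weights up to some power $\jx^N$.

Choose an irrational $\gamma>N+3$ and a small $\varepsilon>0$. By the preceding subsection there is an arbitrarily small $G\in\mathcal S_{\rm rad}$ such that $K_0+T$ has no localized breather, where $T=\varepsilon\jx^{-\gamma}+G$. For small $G$ the function $T$ is positive and nonincreasing; here we use $G'(0)=0$.

Let $\chi_0$ be a smooth nonincreasing cutoff with compact support, equal to $1$ near zero. If $\varepsilon$ and $G$ are small enough, the responses $K_0+\chi_0(r/R)T$, $R\ge1$, belong to $\mathcal K_c$ and to the given neighborhood. Each therefore has a breather of level $m$. By compactness so does their limit $K_0+T$, a contradiction.

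Thus each $\mathcal Z_m$ is nowhere dense. For $K\notin\bigcup_m\mathcal Z_m$ and any $\delta$, every localized periodic state has a static density, and it is a standing wave by Lemma~\ref{static}. For $c>0$, localization is automatic by Lemma~\ref{loc}(i). Finally, a solution (\ref{azi}) with $\Omega\ne0$ is a standing wave only if it has a single angular harmonic. This proves Theorem~\ref{main}.\proofend

\section{Non-rotating azimuthons}\label{standing}

We prove Theorem~\ref{second} in the highly nonlocal limit of Snyder and Mitchell~\cite{SM}, with the limiting profile used as an ansatz in~\cite{MSSK}. Put $U=M^{1/2}\sigma^{-3/2}v(x/\sigma)$, $M=1/(K_2\sigma^4)$ and $\delta=K_2h\sigma^7$. We need a normalized eigenfunction $v$ of $-\Delta+V$, where
\[
V=Q*n+\sigma^2hn,\qquad n=|v|^2,\qquad Q=\frac{K(0)-K(\sigma x)}{K_2\sigma^2}=r^2-\sigma^2\frac{K_4}{K_2}r^4+O(\sigma^4r^6).
\]
Let $f_j^0=\sqrt2\,\pi^{-3/4}x_je^{-r^2/2}$, and set
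\[
n^0=\frac{(f_1^0)^2+p^2(f_2^0)^2}{1+p^2},\qquad h_0=8(2\pi)^{3/2}\frac{K_4}{K_2}.
\]
Let $\mathcal C$ be the closed convex set of pairs $(n,h)$ with $|h-h_0|\le1$ and $\sup e^r|n-n^0|\le\eta$, where $n\ge0$ is continuous, even in each coordinate, and of integral one.

For $(n,h)\in\mathcal C$ and $j=1,2$, let $e_j$ be the lowest eigenvalue of $-\Delta+V$ on functions odd in $x_j$ and even in the other coordinates. Let $f_j$ be the normalized eigenfunction, positive for $x_j>0$. Uniformly on $\mathcal C$ we have $V\ge C^{-1}\min(r^2,\sigma^{-2})-C$, and $V-\int r^2n\to r^2$ locally uniformly as $\sigma\to0$. Hence, for small $\sigma$, $e_j$ is simple and isolated, $|f_j|\le Ce^{-r}$ by the comparison principle, and $f_j\to f_j^0$ in $C^1_{\rm loc}$. In particular
\[
n'=(f_1^2+p^2f_2^2)/(1+p^2)\qquad\text{satisfies}\qquad\sup e^r|n'-n^0|\to0 .
\]

Let a tilde denote the exchange of $x_1$ and $x_2$. The two eigenvalue equations give
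\[
(e_1-e_2)\int f_1\tilde f_2=\int(V-\tilde V)f_1\tilde f_2 .
\]
The quadratic part of $Q$ drops out, because $r^2*(n-\tilde n)=0$. With $D=(f_1^0)^2-(f_2^0)^2$, Gaussian integration gives
\[
\int D(f_1^0)^2=\tfrac12(2\pi)^{-3/2},\qquad\int(r^4*D)(f_1^0)^2=4 .
\]
Therefore
\begin{equation}\label{split}
\frac{e_1-e_2}{\sigma^2}=\Gamma(h-h_0)+O\bigl(\sup e^r|n-n^0|\bigr)+o(1),\qquad\Gamma=\frac{1-p^2}{2(2\pi)^{3/2}(1+p^2)}>0 .
\end{equation}
Fix $\eta$ small. For small $\sigma$ the map $(n,h)\mapsto\bigl(n',\,h-(e_1-e_2)/(\Gamma\sigma^2)\bigr)$ sends $\mathcal C$ into itself. It is continuous, and it is compact by elliptic regularity and the bound on $f_j$. Schauder's theorem provides a fixed point. There $e_1=e_2$, so $v=(f_1+ipf_2)/\sqrt{1+p^2}$ is the required solution. As $\sigma\to0$ we have $n\to n^0$, and then $h\to h_0$ by (\ref{split}). The limits of the profile and of the angular momentum follow from those of $f_j$.\proofend

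\section{Conclusion}

We showed that a condensate with generic gravity-like attraction has no exact rotating azimuthons and no breathers, whatever its mass and contact interaction. The conjecture of~\cite{MSSK} is therefore false for exact solutions with $\Omega\ne0$. For generic short-range responses, azimuthons exist exactly when a suitable contact interaction brings them to rest, and localized rotating ones do not exist.

Theorem~\ref{main} does not decide the question for an individual response, such as $1/r$ itself or the Gaussian. It shows that any exact rotating soliton of these models would be removed by an arbitrarily small, rapidly decaying change of the response. We have not treated quasiperiodic motion or estimated lifetimes. In particular, our results are consistent with the robust rotation seen in simulations over finite times.

\appendix

\section{weighted estimates}\label{appA}

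\emph{Proof of (\ref{ext}).} Expand $w$ in spherical harmonics and let $L\ge0$ be the eigenvalue of the angular Laplacian. For the radial coefficient put $y=re^\phi w$ and
\[
F=re^\phi(\lambda-\Delta-Z/r)w=-y''+2\phi'y'+\bigl(\phi''-\phi'^2+\lambda-Z/r+L/r^2\bigr)y .
\]
Integration by parts gives
\begin{align}
\re\int F\bar y\,dr&=\int|y'|^2+\bigl(\lambda-\phi'^2-Z/r+L/r^2\bigr)|y|^2\,dr,\label{id1}\\
\re\int2r^2F\bar y'\,dr&=\int(2r+4r^2\phi')|y'|^2+\bigl[(r^2\phi'^2-r^2\phi'')'-2\lambda r+Z\bigr]|y|^2\,dr.\label{id2}
\end{align}
In case (a), Eq.~(\ref{id1}) yields $\int r^{-1}|y|^2\le\int r|F|^2$. In case (b), Eq.~(\ref{id2}) and $Z\ge0$ yield $\int r|y'|^2\le\int r^3|F|^2$. Since $y(R)=0$, we have $|y(r)|^2\le\log r\int r|y'|^2$, and $\int_1^\infty r^{-2}\log r\,dr=1$. In both cases $\int r^{-2}|y|^2\le\int r^3|F|^2$, which is (\ref{ext}).

\medskip
\emph{A global estimate.} We also need an estimate of Agmon's type~\cite{Agmon}: for $b\ge1$ and all real $\lambda$,
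\begin{equation}\label{glob}
|\lambda|^{1/2}\|w\|_b+\|\nabla w\|_b\le C_b\bigl(\|(\lambda-\Delta)w\|_{b+1}+\|w\|_b\bigr).
\end{equation}
For $\lambda<0$, use (\ref{id2}) on $(0,\infty)$ with $Z=0$ and $\phi=(b-\frac12)\log r$. This gives $2|\lambda|^{1/2}\|r^bw\|_0\le\|r^{b+1}(\lambda-\Delta)w\|_0$. Adding a translate of this inequality bounds the first term of (\ref{glob}). The case $\lambda\ge0$ and the gradient bound follow from
\[
\re\langle(\lambda-\Delta)w,\jx^{2b}w\rangle\ge\lambda\|w\|_b^2+\|\nabla w\|_b^2-C_b\|w\|_b^2 .
\]

\emph{Proof of Lemma~\ref{lin}.} Since $\Theta=O(\jx^{-1})$, (\ref{glob}) bounds the part of $w$ with $|n|>n_1$, in the norm $\|\cdot\|_b$, by $Cn_1^{-1/2}(\|\mathcal Lw\|_{b+1}+\|w\|_b)$. For $|n|\le n_1$ apply (\ref{ext}), with $\phi=(b+1)\log r$, to $w_n$ cut off between $R$ and $R+1$. Condition (b) holds if $\lambda_n\le0$, and (a) holds otherwise when $R$ is large. By (\ref{quad}), the terms $(\Theta-Z/r)w$ and $\mathcal Bw$ contribute at most $CR^{-1/2}\|w\|_b$. For large $n_1$ and $R$, depending on $b$, we obtain
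\begin{equation}\label{semi}
\|w\|_b\le C_b\Bigl(\|\mathcal Lw\|_{b+3}+\sum_{|n|\le n_1}\|w_n\|_{H^1(r<R+1)}\Bigr).
\end{equation}
Interior elliptic regularity gives $\|w_n\|_{H^2(r<R+1)}\le C(\|\mathcal Lw\|_0+\|w\|_0)$ for these $n$.

Suppose that (\ref{apriori}) fails for $b=1$ and every $d$. Then there are $w^{(d)}$ with $\|w^{(d)}\|_1=1$ and $\|\mathcal Lw^{(d)}\|_4+|\Pi_dw^{(d)}|\to0$. They tend weakly to zero. By Rellich's compactness theorem the right side of (\ref{semi}) tends to zero, a contradiction. For general $b$, bound the sum in (\ref{semi}) by $C(\|\mathcal Lw\|_0+\|w\|_0)$ and use the case $b=1$.\proofend

\section{localization and regularity}\label{appB}

\emph{Proof of Lemma~\ref{loc}(i).} Let $V=cr^{-1}*\rho$. The orbit $u(\TT)$ is compact in $H^1$. Hence, uniformly in $\tau$, we have $V\ge C^{-1}\jx^{-1}$ and $V\to0$ at infinity. Moreover, the $L^{3/2}$ and $L^3$ norms of $\rho$ and of $g*\rho$, for $g\in L^1$, tend uniformly to zero outside large balls.

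For $b\ge1$ and $0<\epsilon<1$, use the bounded weight $h=\jx^b/\langle\epsilon x\rangle^b$. It satisfies $0\le rh'\le bh$ and $|\partial^\alpha h|\le C\jx^{-|\alpha|}h$. With integrals over $\TT\times\RR^3$, put
\[
T=\int h|\nabla u|^2,\qquad I=\int h\rho V .
\]
A term is called \emph{small} if, for every $\eta>0$, it is bounded by $\eta(T+I)+C_\eta$ uniformly in $\epsilon$. The integrals $\int h\rho\jx^{-\nu}$ with $\nu>1$, $\int h\jx^{-2}|\nabla u|^2$ and $\int h\rho V^2$ are small. By the H\"older and Sobolev inequalities for $\sqrt h\,u$, so are the integrals of $h\rho$ against $\rho$, $|g*\rho|$, $|\Theta-V|$ and $|\Theta-V|^2$.

Let $w=\sqrt h\,u$ and $f=(A-\Delta)w$. The equation shows that $\|f\|_0^2$ is small. For $\lambda_n>0$ we have $\lambda_n\|w_n\|_0^2\le\|f_n\|_0^2/\lambda_n$, and the positive $\lambda_n$ are bounded away from zero. Thus $\langle Aw,w\rangle\le C\|f\|_0^2$. On the other hand $\langle Aw,w\rangle=-T+\int(h\Theta+\frac12\Delta h)\rho$. Therefore
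\begin{equation}\label{IT}
I\le T+\text{small}.
\end{equation}

Next integrate the momentum balance against $X=hx$ over one period:
\[
4\int\partial_jX_i\re(\partial_i\bar u\,\partial_ju)=\int\rho\,\Delta\,{\rm div}X-2\int\rho\,X\cdot\nabla\Theta .
\]
This is justified by using $X/\langle\epsilon'x\rangle$, symmetrizing the convolution terms, and letting $\epsilon'\to0$. The left side is at least $4T$. Write
\[
\bigl(X(x)-X(y)\bigr)\cdot(x-y)=\tfrac12\bigl(h(x)+h(y)\bigr)|x-y|^2(1+\Xi),\qquad
\Xi=\frac{(h(x)-h(y))(|x|^2-|y|^2)}{(h(x)+h(y))|x-y|^2}.
\]
With $t=\frac12\bigl|\log(|x|/|y|)\bigr|$, the bound $rh'\le bh$ gives $0\le\Xi\le\tanh(bt)/\tanh t$. So $\Xi\le b$ everywhere, and $\Xi\le2$ if $|x|$ and $|y|$ differ by a factor of at least $3$.

The contribution of $G$ to the right side is bounded by $C\int h\rho\,(|rG'|*\rho)$, and that of the contact term by $C\int h\rho^2$. Both are small. Hence
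\begin{equation}\label{vir}
4T\le\frac c2\int\frac{h(x)+h(y)}{|x-y|}(1+\Xi)\rho(x)\rho(y)\,dx\,dy\,d\tau+\text{small}.
\end{equation}
The integral term is at most $(1+b)I$. For $b=11/4$, (\ref{IT}) and (\ref{vir}) therefore bound $T+I$ uniformly in $\epsilon$, and so $\int\jx^{7/4}\rho<\infty$. By the continuity equation, $\int\jx^{7/4}\rho\,dx$ is then bounded in $\tau$. Since $\rho$ is bounded,
\[
\int_{|y|\ge|x|/3}\frac{\rho(y)\,dy}{|x-y|}\le C\Bigl(\int_{|y|\ge|x|/3}\rho\,dy\Bigr)^{2/3}\le C\jx^{-7/6}.
\]
Now let $b$ be arbitrary. The last bound shows that the part of (\ref{vir}) with $1/3<|x|/|y|<3$ is small. Thus $4T\le3I+\text{small}$, and $T+I$ is again bounded. Letting $\epsilon\to0$ and using the continuity equation once more, we get $\jx^bu\in L^\infty(\TT;L^2)$ for all $b$.

\medskip
\emph{Proof of Lemma~\ref{loc}(ii).} Let $\mathcal H^j$ consist of the functions with $\jx^bw\in L^2(\TT;H^j)$ for all $b$. Applying (\ref{glob}) to the harmonics of derivatives of $u$ shows that $u,\Theta u\in\mathcal H^j$ implies $u\in\mathcal H^{j+1}$.

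On a unit cube $Q$ and at fixed $\tau$, the Gagliardo-Nirenberg inequalities give
\begin{align*}
\|\rho u\|_{H^j(Q)}&\le C\|u\|_\infty^2\|u\|_{H^j(Q)},\\
\|(K*\rho)u\|_{H^j(Q)}&\le C\|K*\rho\|_\infty\|u\|_{H^j(Q)}+C\|K*\rho\|_{W^{j,\infty}}\|u\|_{L^2(Q)} .
\end{align*}
Since $K\in L^2+L^\infty$, we have $\|K*\rho\|_{W^{j,\infty}}\le C(\|u\|_\infty+\|u\|_{L^2})\|u\|_{H^j}$. Summing over cubes with weights shows that $u\in\mathcal H^j$ implies $\Theta u\in\mathcal H^j$. By induction $u\in\mathcal H^j$ for all $j$. The equation then gives $\partial_\tau u\in\mathcal H^j$, and by repeated differentiation $u\in\mathcal S$. All constants depend only on the quantities listed in the lemma.\proofend

\end{document}
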